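# Refraction in the Supernova Core and the Depth of the Mini Z′ Burst

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar of mass $M\sim$ keV coupled to neutrinos would carve a dip in the flux of supernova relic neutrinos (SRN), through resonant absorption on cosmic background neutrinos (CBN). The SN1987A limit currently applied to this signal, $g\lesssim10^{-6}\,({\rm keV}/M)$, assumes vacuum dispersion relations. At these masses, production in the core is dominated by refraction. We derive the resulting spectrum in closed form for general flavor couplings and chemical potentials. The scalars decay in flight to 100 MeV neutrinos, which were not observed. For a freely streaming scalar with universal Majorana coupling this gives $g<4.8\times10^{-8}$ in a cold one-zone core and $g<1.3\times10^{-8}$ in a hot one, independently of $M$. The cold limit is 20 times stronger than the vacuum one at 1 keV, 200 times stronger at 100 eV, and six times stronger than the energy-loss limit. We show that the same data bound precisely the combination of couplings that sets the optical depth of the $\bar\nu_e$ dip. A Galactic supernova seen by Hyper-Kamiokande would reach $g\simeq3\times10^{-9}$, below the projected reach of the SRN.

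## I. Introduction

Oscillation experiments have established that neutrinos are massive, but they do not tell us at which scale the masses arise. If that scale is low, as in the late neutrino mass framework [1], the symmetry breaking leaves behind light bosons that interact mainly with neutrinos.

Goldberg, Perez and Sarcevic [2] proposed a way to see such a boson. An SRN that redshifts through the energy $E^*=M^2/2m_\nu$ can be absorbed on the CBN. This "accumulative resonance" produces a wide dip in the spectrum for $M\sim1$ keV and couplings above about $4\times10^{-8}$. They also inferred from the undegraded SN1987A signal that the coupling lies below $5.5\times10^{-5}$.

The dip has since been worked out for three flavors [3], and the transport problem has been solved analytically for cold targets [4] and numerically with the full cross section [5]. Wang, Xu and Zhou [6] found that a relativistic relic species widens the dip, and projected a Hyper-Kamiokande (HK) reach of $g\sim10^{-8}$ (see also [7]). The recent $2.6\sigma$ indication of the SRN [8] makes it timely to ask how deep the dip is still allowed to be.

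Our answer combines two known ideas.

- Matter potentials allow even a massless Majoron to be emitted by neutrinos [9]. This underlies the SN1987A energy-loss limits [10–13].
- Bosons made in the core and decaying outside it yield neutrinos far more energetic than those of the ordinary burst [14–16].

Rothstein, Babu and Seckel [14] already estimated that the absence of such events should strengthen Majoron limits by about an order of magnitude. The quantitative analysis is due to Fiorillo, Raffelt and Vitagliano (FRV) [16], and it is their limit that Ref. [6] adopts. They neglect the potentials for all $M\gtrsim100$ eV, although this is justified only above some 10 keV, as noted in [17]. We know of no calculation of the high-energy signal below that mass, where the entire SRN window lies.

We supply that calculation and connect it to the dip. Section II defines the model and collects the existing bounds. In II A we derive the emission spectrum and the new limit. In II B we convert it into a limit on the accumulative resonance, and in II C we consider Dirac neutrinos. Section III contains our conclusions. The rates and inequalities are derived analytically. The numerical limits rest on one-zone models of the core, and no simulation is performed here.

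## II. Main Idea, Formalism and Relevant Processes

In vacuum the squared amplitude for $\nu\nu\to\phi$ is $g^2M^2$, so a light scalar is hard to produce. In the core, refraction replaces $M$ by an effective mass of about 60 keV. The decay takes place outside the star, and it is fast enough even for $M\sim1$ eV. The signal therefore survives at small $M$.

We take a real scalar and three left-handed Weyl fields,

$$
{\cal L}={\cal L}_{\rm kin}-\tfrac12M^2\phi^2-\tfrac12\left(g_{\alpha\beta}\,\phi\,\nu_\alpha\nu_\beta+{\rm h.c.}\right),\tag{1}
$$

with $g$ a complex symmetric matrix and $1\ {\rm eV}\lesssim M\lesssim1$ MeV. As in [2,6,16], $\phi$ decays only to neutrinos. Greek indices refer to flavor and Latin indices to mass eigenstates, and $U$ is the mixing matrix. We define

$$
G^2=\sum_{ij}|g_{ij}|^2,\qquad g_e^2=\sum_{ij}|U_{ei}|^2|g_{ij}|^2,\qquad B_e=\frac{g_e^2}{G^2}.\tag{2}
$$

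For the universal coupling $g_{\alpha\beta}=g\,\delta_{\alpha\beta}$ one has $g_e=g$ and $B_e=1/3$. Our normalization is that of FRV, and differs from that of [2] by a factor of order one.

The bounds against which our result should be measured are the following.

1) The absence of high-energy events from SN1987A, with vacuum production, gives [16]

$$
g\lesssim10^{-6}\,({\rm keV}/M).\tag{3}
$$

2) Energy loss from SN1987A, with matter effects, excludes [11]

$$
3\times10^{-7}\lesssim|g_{\alpha\beta}|\lesssim2\times10^{-5}.\tag{4}
$$

Above this range the scalars are trapped. We consider only the freely streaming side. Distortions of the ordinary burst give a complementary constraint [18].

3) For a standard thermal history, nucleosynthesis gives limits comparable to (3) [16,19]. The microwave background gives much stronger ones for $M$ below roughly 100 eV [20].

### A. Production in the core and decay in flight

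We need to know how many scalars the core emits and with what spectrum. We then ask how many of their decay products the 1987 detectors would have recorded.

#### 1. Emission rate in matter

A neutrino of momentum $p$ has energy $p+V_\alpha$, and an antineutrino has energy $p-V_\alpha$, where

$$
V_\alpha=\sqrt2G_Fn_B\,v_\alpha,\qquad v_\alpha=Y_\alpha-\tfrac12Y_n+Y_{\nu_\alpha}+\sum_\beta Y_{\nu_\beta}.\tag{5}
$$

Here $n_B$ is the baryon density, and the $Y$'s are net numbers per baryon, $Y_\alpha$ being that of the charged lepton. For $Y_e+Y_\mu=Y_p=0.15$ and negligible $Y_\nu$, all three potentials are negative, with

$$
|v_\alpha|\ge0.275,\qquad\sum_\alpha|v_\alpha|=1.125.\tag{6}
$$

Both statements hold however the charge is shared between electrons and muons. We write $W=-(V_\alpha+V_\beta)>0$. At $4\times10^{14}\ {\rm g\,cm^{-3}}$ it lies between 17 and 26 eV. This is far larger than the collision rate ($\sim10^{-6}$ eV) and than $m_\nu^2/2p$, so both may be ignored.

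The substitution $\nu_\alpha\to e^{-iV_\alpha t}\nu_\alpha$ moves the potentials from the free Lagrangian into a phase at the vertex. The amplitude therefore keeps its vacuum form,

$$
|{\cal M}|^2=|g_{\alpha\beta}|^2\,2p\cdot q,\tag{7}
$$

with null four-vectors $p$ and $q$, and only energy conservation changes. For a scalar of energy $E$ and momentum $\mathbf k$, dropping $W^2$, we have

$$
\begin{aligned}
\nu_\alpha\nu_\beta\to\phi:&\quad p+q=(E+W,\mathbf k),&2p\cdot q&=M^2+2EW,\\
\bar\nu_\alpha\bar\nu_\beta\to\phi:&\quad p+q=(E-W,\mathbf k),&2p\cdot q&=M^2-2EW,\\
\bar\nu_\alpha\to\nu_\beta\phi:&\quad p-q=(E-W,\mathbf k),&2p\cdot q&=2EW-M^2.
\end{aligned}\tag{8}
$$

A channel is open when its $p\cdot q$ is positive. The fourth channel, $\nu\to\bar\nu\phi$, is always closed. At $E=100$ MeV, $\sqrt{2EW}\simeq60$–$70$ keV.

At fixed $E$ each squared amplitude is a constant. The phase space of the two fermions is $dp/8\pi k$ and that of the scalar is $k\,dE/4\pi^2$, so their product is $dp\,dE/32\pi^3$. Up to corrections of order $W/E$ and $M^2/E^2$, the range is $0<p<E$ for coalescence and $p>E$ for decay.

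Let $F(y)=1/(e^y+1)$, so that neutrinos and antineutrinos have occupations $F(p/T\mp\eta_\alpha)$. Put $x=E/T$ and $[y]_+=\max(y,0)$. The number of scalars emitted per unit volume and time is then

$$
\begin{aligned}
\frac{d\dot n}{dE}=\frac{T}{64\pi^3}\sum_{\alpha\beta}|g_{\alpha\beta}|^2\Big\{&(M^2+2EW)\,I(x;\eta_\alpha,\eta_\beta)+[M^2-2EW]_+\,I(x;-\eta_\alpha,-\eta_\beta)\\
&+[2EW-M^2]_+\,D(x;\eta_\alpha,\eta_\beta)\Big\},
\end{aligned}\tag{9}
$$

where

$$
\begin{aligned}
I(x;a,b)&=\int_0^x du\,F(u-a)F(x-u-b),\\
D(x;a,b)&=\int_0^\infty du\,F(x+u+a)\,[1-F(u-b)]+(a\leftrightarrow b).
\end{aligned}\tag{10}
$$

The extra factor $1/2$ in (9) corrects for the double counting of initial pairs in $I$ and for the symmetrization of $D$.

Define $n(y)=1/(e^y-1)$ and $\ell(y)=\ln(1+e^y)$. The identities $1-F(y)=F(-y)$ and $F(y)F(y')=n(y+y')[1-F(y)-F(y')]$ reduce the integrals to

$$
\begin{aligned}
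I&=n(x-a-b)\,\big[x-\ell(a)-\ell(b)+\ell(a-x)+\ell(b-x)\big],\\
D&=n(x+a+b)\,\big[\ell(a)+\ell(b)-\ell(-a-x)-\ell(-b-x)\big].
\end{aligned}\tag{11}
$$

Two limits check the normalization. For $W=0$ we recover Eq. (3) of FRV. For $M=0$ and no Pauli blocking, an antineutrino decays at the rate $(16\pi p^2)^{-1}\int_0^p2|g|^2WE\,dE=|g|^2W/16\pi$, which is the known result [9,18].

#### 2. The limit of small mass

When $a+b=0$ the logarithms in (11) cancel in the sum, leaving

$$
I+D=x\,n(x).\tag{12}
$$

For vanishing chemical potentials and $M^2\ll2EW$, the core thus radiates with a blackbody shape,

$$
\frac{d\dot n}{dE}=\frac{\sqrt2G_Fn_B\,S}{16\pi^3}\,\frac{E^2}{e^{E/T}-1},\qquad S=\sum_{\alpha\beta}|g_{\alpha\beta}|^2\,\frac{|v_\alpha|+|v_\beta|}{2}\ \ge\ 0.275\,G^2.\tag{13}
$$

At the energies that matter, a finite mass can only increase the emission. With $\eta=0$, the derivative of the braces in (9) with respect to $M^2$ is $I-D$ for $M^2<2EW$ and $2I$ above. Since $I=2n(x)\ln\cosh(x/2)$, Eq. (12) gives $I\ge D$ for $x\ge2.44$. Smaller $x$ supplies none of the events counted below in the cold model, and less than 0.4% in the hot one. We therefore use (13) for all $M$.

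#### 3. Escape and decay

By detailed balance, (13) corresponds to an absorption rate $\sqrt2G_Fn_BS/8\pi$. Over 20 km of core matter the optical depth is below $10^{11}G^2$, so the scalars escape for $G\lesssim10^{-6}$.

Their vacuum width is $G^2M/16\pi$. At energy $\omega$ the decay length is

$$
L=\frac{16\pi\omega}{G^2M^2}\simeq10^{13}\ {\rm cm}\ \frac{\omega}{100\ {\rm MeV}}\left(\frac{10^{-7}\ {\rm keV}}{GM}\right)^2.\tag{14}
$$

Even for $M=1$ eV and $G=10^{-8}$ this is only 0.3 kpc. The daughters lag the burst by about $LM^2/2\omega^2=8\pi/G^2\omega$, which is at most microseconds.

Half of the decays give $\nu\nu$ and half give $\bar\nu\bar\nu$, with a flat energy distribution on $[0,\omega]$. A daughter is in mass state $i$ with probability $\sum_j|g_{ij}|^2/G^2$. Each scalar therefore delivers, on average, $B_e$ electron neutrinos and $B_e$ electron antineutrinos to Earth.

This assumes that the stellar envelope does not convert the daughters. Beyond $r_0=3\times10^{11}$ cm, a $20M_\odot$ star with outwardly decreasing density has $\rho<0.4\ {\rm g\,cm^{-3}}$. At 100 MeV the potential there is less than a tenth of $\Delta m_{21}^2/2E$. The fraction of decays beyond $r_0$ is $e^{-r_0/L}$, which is about 0.9 or more if

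$$
GM\lesssim2\times10^{-7}\ {\rm keV}.\tag{15}
$$

Our limits on a general coupling matrix assume (15). For universal couplings all flavors are produced equally, and the condition is not needed.

#### 4. Event rates

Kamiokande-II (2.14 kton) and IMB (6.8 kton) recorded no burst event with visible energy above 50 MeV. FRV established that this remains true above the energy cuts of the original analyses [16]. The expected number of such events must then satisfy $N<3.0$ at 95% confidence.

We assume an overall efficiency of 0.7, to allow for the trigger, for dead time, and for leptons that fall below 50 MeV. This leaves $N_w=2.09\times10^{32}$ water molecules, at a distance $d=49.6$ kpc.

Let $\sigma_w$ be the sum of the $\nu_e$ and $\bar\nu_e$ charged-current cross sections on a water molecule. Inverse beta decay [21] and the oxygen reactions [22] give $\sigma_w\simeq(6.5,\ 15,\ 27)\times10^{-40}\ {\rm cm}^2$ at 60, 80 and 100 MeV, with faster than linear growth over the relevant range. We replace it by the underestimate

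$$
\sigma_w=s\,[E_\nu-E_1]_+,\qquad E_1=60\ {\rm MeV},\qquad s=0.68\times10^{-40}\ {\rm cm^2/MeV}.\tag{16}
$$

Its average over the flat decay spectrum is $s\,[\omega-E_1]_+^2/2\omega$.

For the core we follow the time-averaged one-zone description of Ref. [23], which is guided by the Garching simulations. It was designed for axion emission, including the Primakoff process, whose rate has nearly the form (13): a baryon density times a Bose spectrum. We adopt $Y_p=0.15$ and the values in Table I.

A scalar reaches infinity with energy $\omega=\zeta E$, where $\zeta$ is the gravitational lapse. Let $X$ be the number of baryons times the emission time, and let $x_1=E_1/\zeta T$. Using $n(x)>e^{-x}$ and

$$
\tfrac12\int_{x_1}^\infty x\,(x-x_1)^2e^{-x}\,dx=(3+x_1)\,e^{-x_1},
$$

we find

$$
N\ge C\,S\,B_e,\qquad C=\frac{N_w}{4\pi d^2}\cdot\frac{\sqrt2G_FXT^3}{16\pi^3}\cdot s\,\zeta T\cdot(3+x_1)e^{-x_1}.\tag{17}
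$$

In the cold model the four factors are $7.1\times10^{-16}\ {\rm cm}^{-2}$, $8.2\times10^{69}$, $1.53\times10^{-39}\ {\rm cm}^2$ and $0.394$.

**Table I.** One-zone models and the coefficient $C$.

| Model | $T$ (MeV) | $\rho$ (g cm$^{-3}$) | $\zeta$ | Mass × time ($M_\odot$ s) | $x_1$ | $C$ |
|---|---|---|---|---|---|---|
| Cold | 30 | $4\times10^{14}$ | 0.75 | 5 | 2.67 | $3.5\times10^{15}$ |
| Hot | 45 | $6\times10^{14}$ | 0.65 | 10 | 2.05 | $5.1\times10^{16}$ |

For universal couplings $SB_e=0.375\,g^2$, and $N<3$ gives our main result,

$$
\boxed{\,g<4.8\times10^{-8}\ \ ({\rm cold}),\qquad g<1.3\times10^{-8}\ \ ({\rm hot}).\,}\tag{18}
$$

For a general matrix, the factor $G^2$ in the production rate cancels against the one in the branching fraction, so that $SB_e\ge0.275\,g_e^2$. Hence

$$
g_e<5.6\times10^{-8}\ \ ({\rm cold}),\qquad g_e<1.5\times10^{-8}\ \ ({\rm hot}).\tag{19}
$$

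At the cold limit the scalars carry away $1.6\times10^{51}\ {\rm erg}/B_e$. For universal couplings this is 2.5% of the $2\times10^{53}$ erg released, so the core is hardly perturbed. For $B_e\lesssim0.1$ the loss becomes appreciable, and our limit merges with the energy-loss limit (4).

#### 5. A note on chemical potentials

We have set $\eta_\alpha=0$, whereas a real core has $\eta_e>0$ and may have $\eta_\mu<0$. We now show that this cannot cost much. At fixed potentials and small $M$, each term of the event count keeps at least 54% of its value whenever

$$
|\eta_\alpha-\eta_\beta|\le4,\qquad\eta_\alpha+\eta_\beta\ge-4.\tag{20}
$$

The term is proportional to $\int_{x_1}^\infty(x-x_1)^2(I+D)\,dx$. Put $\xi=\eta_\alpha+\eta_\beta$ and $\delta=(\eta_\alpha-\eta_\beta)/2$.

At $\xi=0$ the term is independent of $\delta$, by (12). From (11), its decay part is $D=n(x)\,h$, with

$$
h=\ln\frac{2+2\cosh\delta}{1+e^{-2x}+2e^{-x}\cosh\delta}.
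$$

This increases with $|\delta|$ and with $x$, so $2\ln[2/(1+e^{-x_1})]\le h\le2.26$. The share of events due to decay is $r=\langle h\rangle/\langle x\rangle$, where the averages use the weight $(x-x_1)^2n(x)$. Expanding $n=\sum_{k\ge1}e^{-kx}$ gives $x_1+2.94\le\langle x\rangle\le x_1+3$. In both models, therefore, $0.22\le r\le0.46$.

Now vary $\xi$ at fixed $\delta$. The integrands of $I$ and $D$ have the forms $K(x-\xi,w)$ and $K(x+\xi,w)$, where $w$ does not depend on $\xi$ and

$$
K(y,w)=\frac1{1+e^y+2e^{y/2}\cosh w}=\frac{e^{-y/2}}{2\,[\cosh(y/2)+\cosh w]}.
$$

For $\xi\ge0$, $I$ can only grow, so at least the fraction $1-r\ge0.54$ survives.

For $\xi=-t$ with $0\le t\le4<2x$, the first form of $K$ gives $K(x+t,w)\ge e^{-t}K(x,w)$. The second gives $K(x-t,w)\ge e^{t/2}K(x,w)$. By the inequality of arithmetic and geometric means, the surviving fraction is at least

$$
(1-r)\,e^{-t}+r\,e^{t/2}\ \ge\ 3\left[\frac{(1-r)\,r^2}{4}\right]^{1/3}\ge\ 0.63.\tag{21}
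$$

Chemical potentials in the range (20) thus weaken (18) and (19) by at most a factor 1.4.

The emission itself generates little lepton number. Coalescence lowers it by two units and decay raises it by two. At $\eta=0$ their rates nearly balance, being in the ratio $\int xI\,dx:\int xD\,dx=1.14:1.26$.

#### 6. Comparison with a published simulation

We can test our description of the core and the detectors by switching off refraction and comparing with FRV. In units of $(gM/{\rm MeV})^2$, their cold simulation gives an emitted energy of $1.94\times10^{69}$ erg, a fluence of $1.90\times10^{25}\ {\rm cm}^{-2}$ per species, and $3.62\times10^{17}$ electron-flavor events per kton [16].

Let $F_k(\eta)=\int_0^\infty u^kF(u-\eta)\,du$. In the same units, our cold model with $W=0$ emits $2.23\times10^{72}\sum F_0^2$ scalars, with total energy $8.0\times10^{67}\sum2F_0F_1$ erg. The sums run over the six species.

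Matching the energy fixes $\eta_e=2.27$, with $\eta_\mu=\eta_\tau=0$. With nothing further adjusted, the fluence is $1.9\times10^{25}\ {\rm cm}^{-2}$, in agreement with FRV. Equation (16) then gives $2.4\times10^{17}$ events per kton, two thirds of their number. Our procedure would yield $gM<1.4\times10^{-9}$ MeV, somewhat weaker than (3). The gain in (18) therefore comes from refraction, and not from a more optimistic treatment of the data.

If we keep $\eta_e=2.27$ and restore refraction, the integral $\frac12\int(x-x_1)^2I\,dx$ for $\nu_e\nu_e$ is 10.8, to be compared with 0.394 in (17). With $|v_e|=0.26$, the cold limit becomes $g<1.8\times10^{-8}$. We regard this value as indicative only, because $v_e$ passes through zero in the most lepton-rich matter and one zone cannot describe that.

### B. Accumulative resonance

#### 1. A sum rule for the absorption

We now show that $g_e$ is also the coupling that controls the dip. Let relic species $j$ have an arbitrary isotropic, unpolarized occupation $f_j$, with present density $n_0=56\ {\rm cm}^{-3}$ per helicity. Summed over the target spin, the squared amplitude is again (7), with $q$ now the target momentum. For $m_j\ll M$, an SRN in state $i$ is absorbed at the rate

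$$
\Gamma_i(E)=\pi\sum_j|g_{ij}|^2\int\frac{d^3q}{(2\pi)^3}\,f_j\,(1-\beta\cos\theta)\ \delta\big(2Eq^0(1-\beta\cos\theta)-M^2\big),\tag{22}
$$

where $\beta$ is the speed of the target. Integration over $\ln E$ turns the delta function into $1/M^2$, and the term in $\cos\theta$ then averages to zero. At redshift $z$,

$$
\int\Gamma_i\,d\ln E=\frac{\pi n_0(1+z)^3}{M^2}\sum_j|g_{ij}|^2.\tag{23}
$$

This is the familiar statement that Doppler broadening conserves the strength of a line. It covers both the cold targets of [2] and the relativistic ones of [6].

Weighting with $|U_{ei}|^2$ and dividing by $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$, we define

$$
\tau_e=\frac{\pi n_0\,g_e^2}{M^2H_0}=0.09\left(\frac{g_e}{10^{-8}}\right)^2\left(\frac{\rm keV}{M}\right)^2.\tag{24}
$$

For cold targets, $\tau_e$ is the $\bar\nu_e$ optical depth just below the edge $E^*$, summed over the three lines. Reference [2] asks for an optical depth above 2 for strong depletion.

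For general targets, $\tau_e$ bounds the equivalent width of the absorption. Consider a source at redshift $z$ that emits equal spectra in the three mass states. Let $\Phi$ and $\Phi_0$ be its $\bar\nu_e$ fluxes at Earth with and without the interaction. Regenerated neutrinos only add to the flux, so

$$
1-\frac{\Phi}{\Phi_0}\le\sum_i|U_{ei}|^2\left(1-e^{-\int\Gamma_i\,dt}\right)\le\sum_i|U_{ei}|^2\int\Gamma_i\,dt.
$$

We integrate over $\ln E$ using (23), with $|dt|=dz/(1+z)H$. In a flat universe with matter fraction $\Omega_M$ and a cosmological constant, the result is

$$
\int d\ln E\,\left[1-\frac{\Phi}{\Phi_0}\right]_+\le\ \tau_e\,\frac{2}{3\Omega_M}\left[\frac{H(z)}{H_0}-1\right].\tag{25}
$$

This holds to all orders in rescattering.

#### 2. The allowed optical depth

Eliminating $g_e$ between (19) and (24) gives

$$
\tau_e<2.8\left(\frac{\rm keV}{M}\right)^2\ \ ({\rm cold}),\qquad\tau_e<0.20\left(\frac{\rm keV}{M}\right)^2\ \ ({\rm hot}).\tag{26}
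$$

The mixing angles, the mass ordering and the relic momentum distribution have all dropped out. For universal couplings the coefficients are 2.1 and 0.14.

The benchmark of [2] is $M=1.1$ keV. There the limit (3) permits $\tau_e\simeq600$, and (4) permits $\tau_e\simeq70$. Equation (26) permits 2.3 in the cold model and 0.16 in the hot one. For Majorana neutrinos, strong depletion at this mass is thus marginal if the core was cold and excluded if it was hot.

Deep dips remain possible for lighter mediators, which resonate on lighter targets. At $M=100$ eV, the interval between the HK reach of [6] and the limit (3) spans three decades in $g$. It shrinks to a factor of five in the cold model and nearly closes in the hot one.

#### 3. The next Galactic supernova

Consider a supernova at 10 kpc, observed with full efficiency in the 187 kton fiducial volume of HK. The ratio $N_w/d^2$ is then 735 times larger than in 1987. To stay clear of the ordinary burst we count only neutrinos above $E_2=120$ MeV. With $x_2=E_2/\zeta T$ and $\Delta=x_2-x_1$, the last factor in (17) becomes

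$$
\tfrac12\int_{x_2}^\infty x\left[(x-x_1)^2-\Delta^2\right]e^{-x}dx=(3+x_2+2\Delta+x_2\Delta)\,e^{-x_2},\tag{27}
$$

which equals 0.135 in the cold model. For that model we obtain

$$
N_{\rm HK}\gtrsim270\ \tau_e\left(\frac{M}{\rm keV}\right)^2.\tag{28}
$$

Three events correspond to a universal coupling $g=3\times10^{-9}$, or to $\tau_e\simeq0.01\,({\rm keV}/M)^2$. This forecast assumes no background. A nonthermal tail from shock acceleration [24], if present, would have to be separated by its timing.

The two heavier neutrinos have masses of at least 8.6 meV. An edge above 12 MeV from either of them requires $M>0.45$ keV. Any such dip with $\tau_e\ge0.1$ therefore predicts at least five high-energy events from this supernova.

### C. Dirac neutrinos

Take instead the interaction $-y\,\phi\sum_\alpha\nu_\alpha N_\alpha+{\rm h.c.}$ The sterile states $N_\alpha$ are absent from the core and feel no potential. There is no coalescence, so the vacuum calculation gives no signal at order $y^2$. In matter, however, $\bar\nu_\alpha\to N_\alpha\phi$ is open, with $W=|V_\alpha|$. For small $M$ the steps leading to (9) give

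$$
\frac{d\dot n}{dE}=\frac{y^2ET}{16\pi^3}\sum_\alpha|V_\alpha|\ \ell(-x-\eta_\alpha).\tag{29}
$$

Each scalar now yields one active daughter. At $\eta_\alpha=0$ the count per flavor is smaller than in (17) by the factor $2(3+x_1)$, to within 1%. We discard the electron flavor, whose antineutrinos are scarce, and take $|v_\mu|+|v_\tau|\simeq0.8$.

SN1987A would then give $y<1.9\times10^{-7}$ in the cold model. We do not claim this as a limit. At that coupling antineutrinos are removed at a rate of $14\ {\rm s}^{-1}$, with no opposing reaction. The lepton asymmetry that builds up suppresses (29), by an amount that only a transport calculation can determine.

The Galactic forecast avoids this difficulty. The integral (27) is replaced by $(1+\Delta)e^{-x_2}$, and three events in HK require $y=1.4\times10^{-8}$. The removal rate is then only $0.08\ {\rm s}^{-1}$. This coupling lies below the threshold quoted in [2] for the Dirac dip at 1 keV.

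## III. Conclusions

Refraction makes the emission of a light neutrinophilic scalar from a supernova core independent of its mass. We have derived the spectrum and compared the decay neutrinos with the SN1987A data. Table II places the result among the earlier ones. It is the strongest supernova limit we know of for $1\ {\rm eV}\lesssim M\lesssim20$ keV. From a few hundred eV to a few keV, which is the range of the accumulative resonance, we know of no stronger limit of any kind.

**Table II.** Limits on a universal Majorana coupling, and projected sensitivities.

| Argument | $M=100$ eV | $M=1$ keV |
|---|---|---|
| SN1987A, propagation [2] | $5.5\times10^{-5}$ | $\gtrsim5.5\times10^{-5}$ |
| SN1987A, vacuum production [16] | $10^{-5}$ | $10^{-6}$ |
| SN1987A, energy loss [11] | $3\times10^{-7}$ | $3\times10^{-7}$ |
| **SN1987A, this work, cold core** | $4.8\times10^{-8}$ | $4.8\times10^{-8}$ |
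| **SN1987A, this work, hot core** | $1.3\times10^{-8}$ | $1.3\times10^{-8}$ |
| SRN dip, projected | $10^{-8}$ [6] | $4\times10^{-8}$ [2] |
| **Galactic supernova, this work, projected** | $3\times10^{-9}$ | $3\times10^{-9}$ |

The largest uncertainty is the core temperature. Near the cold model the limit scales as $T^{-3.1}X^{-1/2}$, and lowering $T$ to 25 MeV would weaken it by a factor 1.8. On the other hand, $C$ is convex in $T$, so a spread of temperatures about a given mean strengthens the limit. Inserting (9) into simulated profiles would sharpen the numbers and settle the size of the degenerate $\nu_e$ contribution.

We have assumed that the scalars do not scatter on each other while escaping. For a quartic coupling $\lambda$, we estimate the optical depth for this at $10^{10}\lambda^2$, so the assumption requires $\lambda\lesssim10^{-5}$. A strongly self-coupled symmetry-breaking sector could degrade the scalar energies and evade the limit. A vector boson with flavor-diagonal couplings also evades it, since the potentials cancel in $\nu\bar\nu$ annihilation.

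Within these assumptions, a late-mass model with $g_{ij}=m_i\delta_{ij}/f$ has $g_e=m_\beta/f$, where $m_\beta$ is the effective mass measured in beta decay. Equation (19) then requires $f\gtrsim0.9$ MeV for the inverted ordering, against the 10 keV quoted in [2]. For the minimal normal ordering $B_e\simeq0.03$, and the cold model gives no gain over the energy-loss argument.

Finally, (28) ties two independent observations together. If a dip is found in the SRN, its scalar interpretation predicts a minimum number of 100 MeV neutrinos from the next Galactic supernova.
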